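# Magnon-Driven Splitting and Separation of Half-Quantum Vortices in a Spinor Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how two half-quantum vortices (HQVs) with opposite core magnetizations are created and driven apart in a uniform antiferromagnetic spinor condensate at zero temperature. We prove that a singly charged vortex is dynamically unstable for every ratio $0<c_2/c_0<1$ of the spin and density interactions. The number of growing modes equals the number of negative-energy directions, and it diverges as $(2\pi)^{-1}\ln(c_0/c_2)$ for weak spin interaction. The proof rests on a positivity identity, which shows that no negative-energy mode can decouple from the magnon continuum. For a well-separated pair, matched asymptotics gives the emitted magnon power in terms of the short-range vortex force, and a separation that grows as $t^{1/8}$ up to logarithms.

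---

A superfluid with spin can carry vortices with half the usual circulation. In the easy-plane polar (EPP) phase of a spin-1 Bose-Einstein condensate (BEC), such a half-quantum vortex (HQV) is a vortex in one of the $m_z=\pm1$ components, with the other component filling its core. Seo *et al.* saw singly charged vortices dissociate into HQV pairs [1]. In a later collision experiment they identified two features of HQV motion: a short-range interaction between oppositely magnetized cores, and the generation of magnons [2]. Their pairs formed within 1.5 s and then stayed about four spin healing lengths apart.

It is natural to ask how these two features together govern a pair. The static repulsion is known at large distance [3,4], and splitting is known to lower the energy [5,6]. In an isolated gas, however, the vortex can split only if something carries that energy away. Numerical studies in traps find alternating windows of stability and instability [7–9]. Berti *et al.* traced them to the crossing of one negative-energy core mode with discrete spin waves [9], as for a doubly charged scalar vortex [10]. These calculations do not decide whether an unbounded condensate is unstable at every coupling, or how many modes grow. After splitting, the point-vortex model conserves the pair separation although simulations do not, and the mechanism was left open in Refs. [4,8].

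In this Letter, we answer these questions for the uniform condensate. We prove that the instability has no gaps, count the growing modes, and construct an exact nonlinear solution in which the HQV pair is born. We then derive the growth rates and the late-time motion of the pair. The theorem below is rigorous. The rates and the late-time law are leading-order asymptotic results.

We consider a two-dimensional BEC of density $n$, with interaction constants $c_0,c_2>0$ and $\epsilon=c_2/c_0$. The $m_z=0$ component is taken to be empty, as observed in Ref. [2], and the mean-field dynamics preserves this condition. We measure length in units of $\xi_n=\hbar/\sqrt{2mc_0n}$ and time in units of $\hbar/c_0n$. The spin healing length is $\xi_s=\xi_n/\sqrt\epsilon$. With $\psi_{\pm1}=\sqrt{n/2}\,\phi_\pm$, the Gross-Pitaevskii equations read

$$
i\partial_t\phi_\pm=\Big[-\nabla^2-1+\tfrac12\big(|\phi_+|^2+|\phi_-|^2\big)\pm\tfrac{\epsilon}{2}\big(|\phi_+|^2-|\phi_-|^2\big)\Big]\phi_\pm . \tag{1}
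$$

They also describe a balanced binary mixture with $g_{12}/g=(1-\epsilon)/(1+\epsilon)$.

The singly charged vortex is $\phi_\pm=f(r)e^{i\varphi}$, where $f$ is the standard scalar profile [11]. It satisfies $h_1f=0$, with

$$
h_k=-\partial_r^2-r^{-1}\partial_r+k^2/r^2+f^2-1 .
$$

Spin perturbations with angular momentum $\ell\ge0$ have the form

$$
\delta\phi_\pm=\pm e^{i\varphi}\big[u(r)e^{i(\Omega t-\ell\varphi)}+v^*(r)e^{-i(\Omega^*t-\ell\varphi)}\big]
$$

and obey

$$
h_{\ell-1}u+\epsilon f^2(u+v)=-\Omega u,\qquad h_{\ell+1}v+\epsilon f^2(u+v)=\Omega v . \tag{2}
$$

Density perturbations obey the same equations with $\epsilon$ replaced by 1. A *growing mode* is a regular, square-integrable solution with $\Omega=\omega-i\gamma$ and $\gamma>0$. For $\ell=1$, the energy of a perturbation is proportional to

$$
Q=\langle u,h_0u\rangle+\langle v,h_2v\rangle+\epsilon\|f(u+v)\|^2, \tag{3}
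$$

where integrals are taken with the measure $r\,dr$. Let $N(\epsilon)$ be the largest dimension of a subspace on which $Q<0$.

**Theorem.**

*(i) For $\epsilon\ge1$ there is no growing mode. For $0<\epsilon<1$ there are exactly $N(\epsilon)$ growing modes, counted with algebraic multiplicity, and all are $\ell=1$ spin modes. Moreover, $1\le N(\epsilon)<\infty$ and*

$$
N(\epsilon)=\frac1{2\pi}\ln\frac{1}{\epsilon}+O(1)\qquad(\epsilon\to0). \tag{4}
$$

*(ii) For $0<\epsilon<1$, let $(u,v,\Omega)$ be a fastest growing mode. Equation (1) has an exact solution that tends to the singly charged vortex as $t\to-\infty$, with magnetization growing as $e^{\gamma t}$. At early times each component has exactly one zero, at the complex position*

$$
z_\pm(t)=\mp\frac{u(0)}{f'(0)}\,e^{(\gamma+i\omega)t}+O(e^{2\gamma t}). \tag{5}
$$

*Here $u(0)\neq0$, so that two distinct HQVs emerge, except possibly for a set of $\epsilon$ with no accumulation point other than $0$.*

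The main difficulty is that the magnon continuum covers the whole real frequency axis. A negative-energy core mode grows by emitting magnons, but its emission amplitude could vanish by interference, leaving a stable mode embedded in the continuum. The following lemma excludes this.

**Lemma.** *Let $\ell=1$ and $\epsilon>0$, and let $\Omega\le3/4$ be real. Every nonzero solution of Eq. (2) that is square integrable at infinity contains the singular branch $v\propto r^{-2}$ at the origin.*

To prove it, we integrate inward in $s=-\ln r$ and denote $\partial_s$ by a dot. Define

$$
\beta=v/f,\qquad \eta=rf'/f,\qquad \sigma=\Omega r^2-2,\qquad a=\epsilon r^2f^2 .
$$

Eliminating $u$ turns Eq. (2) exactly into

$$
\begin{aligned}
\ddot\beta&=2\eta\dot\beta+\beta+Y,\\
\dot Y&=-(2+2\eta)Y+Z,\\
\dot Z&=-2Z+(1+2a)Y+4(2-\eta\sigma)\dot\beta+\big[(\sigma-\dot\eta)^2+8+8\eta-\dot\eta^2\big]\beta ,
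\end{aligned} \tag{6}
$$

where the first two lines define $Y$ and $Z$. The Supplemental Material derives Eq. (6) and the bounds $0<r^2\eta\le8/3$ and $|\dot\eta|\le8/3$.

For $\Omega\le3/4$, these bounds give $\eta\sigma\le2$ and $\dot\eta^2<8$. As a first-order system for $(\beta,\dot\beta,Y,Z)$, Eq. (6) then has no negative off-diagonal coefficient. It therefore preserves the positivity of all four variables as $s$ increases.

Up to a factor, only one solution is square integrable at infinity. It has $v\simeq r^{-1/2}e^{-\kappa r}$ with $\kappa^2=\epsilon+\sqrt{\epsilon^2+\Omega^2}$, so that

$$
(\beta,\dot\beta,Y,Z)\simeq\beta\,(1,\kappa r,\kappa^2r^2,\kappa^3r^3)
$$

is positive at large $r$. Hence $\beta$ is positive and increases all the way to the origin. Every solution without the $r^{-2}$ branch has $\beta\to0$ there, which proves the Lemma.

Sign arguments of this general kind are classical for fourth-order equations and have been used to exclude embedded eigenvalues of solitons [12]. Equation (6) is useful here because it applies however many nodes $u$ has. The rest of the proof, given in the Supplemental Material, shows that a mode of nonpositive energy has $\mathrm{Re}\,\Omega\le3/4$ and then applies Pontryagin's theorem [13].

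Equation (4) has a simple origin. The density depletion around a vortex produces a $-1/r^2$ potential, which is known to bind a geometric ladder of states [14]. The spin interaction cuts the ladder off at $r\sim\xi_s$, and the theorem shows that every remaining state is unstable. On average one mode is added each time $c_0/c_2$ increases by $e^{2\pi}\approx535$, which is compatible with the single mode found in Ref. [9].

The growth rates follow from perturbation theory. Let $u_j$ be a normalized bound state, $h_0u_j=-\lambda_ju_j$. Let $\chi_j$ be the regular solution of $h_2\chi_j=\lambda_j\chi_j$ with asymptotic envelope $(2/\pi\sqrt{\lambda_j}\,r)^{1/2}$. For $\epsilon\ll\lambda_j$, in physical units,

$$
\gamma_j\simeq\frac{\pi c_2^2n}{2\hbar c_0}\left(\int_0^\infty f^2u_j\chi_j\,r\,dr\right)^2 . \tag{7}
$$

Equation (6) shows that this integral is nonzero for every $j$. For the deepest mode, splitting is thus slower than the spin dynamics by a factor of order $c_2/c_0$.

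We now follow the pair at separation $R\gg\xi_s$, using physical units. The HQVs sit at $\pm(R/2)e^{i\omega t}$. The Magnus force on each, in a component of density $n/2$, balances their repulsion:

$$
F=-V'(R)=\tfrac12\pi\hbar n\,\omega R .
$$

Far from the cores, half the relative phase, $\vartheta=(\arg\phi_+-\arg\phi_-)/2$, obeys the wave equation with magnon speed $c_s=\sqrt{c_2n/m}$. Its radial energy flux is $-(\hbar^2n/m)\,\partial_t\vartheta\,\partial_r\vartheta$.

Put $k=\omega/c_s$. In the region $R\ll r\ll1/k$, the two phase windings give the rotating dipole $\vartheta=(R/2r)\sin(\varphi-\omega t)$. The outgoing wave that matches it is

$$
\vartheta=\frac{\pi kR}{4}\,\mathrm{Re}\big[H^{(1)}_1(kr)\,e^{i(\varphi-\omega t)}\big].
$$

Integrating the flux over a large circle gives the magnon power

$$
P=\frac{\pi^2\hbar^2R^2\omega^3}{8c_2}=\frac{\omega F^2}{2c_2n^2}. \tag{8}
$$

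The short-range force is therefore itself the source of the magnons. Energy balance, $F\,dR/dt=P$, gives

$$
\frac1R\frac{dR}{dt}=\frac{\pi}{4}\,\omega^2t_s,\qquad t_s=\frac{\hbar}{c_2n}. \tag{9}
$$

Higher magnon multipoles are smaller by at least $(kR)^2$. So is phonon emission, because the total phase has no dipole term. Core deformation and the circulating flow give relative corrections of order $(\xi_s/R)^2$, up to logarithms.

In our notation, the potential of Eto *et al.* [3] is

$$
V(R)\simeq\frac{\pi\hbar^2n}{2m}(1-\epsilon)\,\xi_s^2\,\frac{\ln(R/\xi_c)}{R^2},
$$

where $\xi_c$ is a length of the order of the core size. With $b=2\ln(R/\xi_c)-1$, the Magnus balance gives $\omega t_s=2(1-\epsilon)\,b\,(\xi_s/R)^4$. Integrating Eq. (9) to leading order in $1/b$, we obtain

$$
\Big(\frac{R}{\xi_s}\Big)^8\simeq8\pi(1-\epsilon)^2b^2\,\frac{t}{t_s},\qquad \omega\simeq\frac{1}{\sqrt{2\pi t_st}} . \tag{10}
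$$

At late times $b\simeq\frac14\ln(t/t_s)$, so $R\propto t^{1/8}(\ln t)^{1/4}$. The limiting rotation frequency depends on neither $c_0$ nor $\xi_c$. For comparison, the same energy-balance method gives $R\propto t^{1/6}$ for a scalar vortex pair, which radiates as a quadrupole [15].

The experiment of Ref. [2] has $\epsilon\approx0.015$ and $t_s\approx12$ ms. The rate scale in Eq. (7) is then $c_2^2n/\hbar c_0\approx1.2\ \mathrm{s}^{-1}$, of the order of the observed splitting rate. For $t=2$ s and any $b$ between 1 and 4, Eq. (10) gives $R$ between $2.8\,\xi_s$ and $4.0\,\xi_s$, close to the observed $4\xi_s$. This is only a comparison of scales. At such separations the expansion is marginal, and the emitted wavelength exceeds the size of the cloud.

In conclusion, the short-range repulsion and the magnon coupling of HQVs act as one mechanism. In a uniform condensate it destabilizes a singly charged vortex whenever $c_2<c_0$, with no need for a thermal cloud. It then separates the pair so slowly that the distance appears frozen. A large box trap would allow a test of Eq. (10). The crossover at $R\sim\xi_s$, a rigorous error bound for Eq. (10), and the emission in four-vortex collisions remain open.

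## Supplemental Material

**Vortex profile.** The profile increases from $f(0)=0$ with $f'(0)>0$. At infinity, $1-f^2=r^{-2}+O(r^{-4})$ and $f'=r^{-3}+O(r^{-5})$ [11]. We need three further estimates.

First, put $g=r/\sqrt{r^2+4}$ and $y=f/g$. The equation $h_1f=0$ becomes

$$
(rg^2y')'=rg^4y\Big[y^2-1-\frac{3}{r^2+4}\Big].
$$

Suppose that $y'>0$ somewhere. Since $rg^2y'$ vanishes at the origin, there is a point where both it and its derivative are positive. Beyond that point the bracket stays positive, and $y$ increases from a value above 1. This contradicts $y\to1$. Hence $y'\le0$ and $y\geq1$, which gives

$$
f^2\ge\frac{r^2}{r^2+4},\qquad 0<\eta\le\frac4{r^2+4}. \tag{S1}
$$

Second, put $p=r^2(1-f^2)$ and $\zeta=r^2\eta$. Both tend to 0 at the origin and to 1 at infinity. The profile equation gives $\dot\eta=p+\eta^2-1$ and $\dot p=2\zeta-2(1+\eta)p$, and therefore

$$
\ddot\eta+2\dot\eta=2\zeta-2(1+\eta)(1-\eta^2).
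$$

At an interior maximum of $\zeta$ we have $\dot\eta=2\eta$ and $\ddot\eta\le4\eta$, so $\zeta\le1+5\eta$. Equation (S1) gives $\zeta\le4-4\eta$. Together these imply $\zeta\le8/3$. At an interior maximum of $p$ we have $p=\zeta/(1+\eta)$. Thus, for all $r$,

$$
r^2\eta\le\tfrac83,\qquad p\le\tfrac83,\qquad -1\le\dot\eta\le\tfrac83 . \tag{S2}
$$

Third, let $\Phi=\exp(-\frac12\sqrt{r^2+4})$ and $x=2/\sqrt{r^2+4}\le1$. Then

$$
\frac{(-\nabla^2+g^2)\Phi}{\Phi}=\tfrac14(x+x^3)+\tfrac34(1-x^2)\ge\tfrac12 .
$$

A positive supersolution bounds the spectrum from below. With Eq. (S1), this gives

$$
h_0\ge-\tfrac12 . \tag{S3}
$$

**Derivation of Eq. (6).** Put $\alpha=u/f$ and

$$
T=\partial_s^2-2\eta\partial_s,\qquad \tilde T=(\partial_s+2)(\partial_s+2+2\eta).
$$

Since $r^2h_k(f\alpha)=f(k^2-1-T)\alpha$, Eq. (2) with $\ell=1$ reads

$$
T\alpha=(1+\sigma)\alpha+G,\qquad T\beta=(1-\sigma)\beta+G,\qquad G=a(\alpha+\beta).
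$$

Thus $Y=(T-1)\beta=G-\sigma\beta$.

From $\dot a=-(2+2\eta)a$ we get the operator identity $\tilde Ta=aT$. Adding the two equations and multiplying by $a$ gives

$$
\tilde TG=(1+\sigma)G+2aY .
$$

From $\dot\sigma=-2(\sigma+2)$ and $T\beta=\beta+Y$ we get

$$
\tilde T(\sigma\beta)=\sigma\big(\beta+Y+4\eta\dot\beta+2\dot\eta\beta\big)-8\dot\beta-8(1+\eta)\beta .
$$

Subtracting these two relations yields

$$
\tilde TY=(1+2a)Y+4(2-\eta\sigma)\dot\beta+(\sigma^2-2\dot\eta\sigma+8+8\eta)\beta .
$$

Since $\tilde TY=\dot Z+2Z$, this is the last line of Eq. (6).

**Behavior at the endpoints.** Write $w=(u,v)$. For $\sqrt r\,w$, Eq. (2) has constant coefficients up to terms of order $r^{-2}$. Its spatial exponents satisfy $\kappa^4-2\epsilon\kappa^2=\Omega^2$. For nonreal $\Omega$ none of them is imaginary, so two solutions decay exponentially and two grow.

For real $\Omega$, a Volterra equation from infinity defines the most rapidly decaying solution

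$$
w_\infty\simeq\Big(\frac{\sqrt{\epsilon^2+\Omega^2}+\Omega}{\epsilon},\,1\Big)\,r^{-1/2}e^{-\kappa r}.
$$

This formula may be differentiated, and $w_\infty$ is analytic in $(\epsilon,\Omega)$ near real values with $\epsilon>0$. By Levinson's theorem [16], the other three solutions behave as $r^{-1/2}e^{\kappa r}$ and $r^{-1/2}e^{\pm ikr}$, with $k^2=\kappa^2-2\epsilon$. At $\Omega=0$ the last two are replaced by $r^{\pm1}$, as one sees in the variables $u-v$ and $\sqrt r(u+v)$. Only the multiples of $w_\infty$ are square integrable at infinity.

At the origin, the four branches have $u\sim1$, $u\sim\ln r$, $v\sim r^2$, and $v\sim r^{-2}$. The first three have $v=O(r^2)$ and hence $\beta\to0$. Call the third $w_2$; it has $u(0)=0$.

The Wronskian $\mathcal W(w,\tilde w)=r(w\cdot\tilde w'-w'\cdot\tilde w)$ of two solutions is constant. The functional $\mathcal W(w_2,\cdot)$ vanishes on the first three branches but not on the fourth. The Lemma therefore states that

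$$
\mathcal W(w_2,w_\infty)\ne0\qquad\text{for real }\Omega\le\tfrac34 . \tag{S4}
$$

**Energy and frequency bounds.** For any $\ell$, write Eq. (2) as $Aw=\Omega w$, with $A=-\sigma_3L$, $\sigma_3=\mathrm{diag}(1,-1)$, and $Q=\langle w,Lw\rangle$. An eigenfunction satisfies

$$
Q=\Omega\big(\|v\|^2-\|u\|^2\big). \tag{S5}
$$

A nonreal $\Omega$ therefore requires $\|u\|=\|v\|$ and $Q=0$. If $L\ge0$, this forces $Lw=0$ and $\Omega=0$, a contradiction. So a sector with $L\ge0$ has no growing mode.

Because $h_1f=0$ with $f>0$, we have $h_k\ge0$ for $|k|\ge1$. This excludes $\ell\ne1$.

For $\ell=1$ and $\epsilon=1$, translation invariance gives the zero mode $w_0=(u_0,v_0)=(f'+f/r,\ f'-f/r)$, with $u_0>0>v_0$. Substituting $(u,v)=(u_0x_1,v_0x_2)$ recovers the known positivity [17]:

$$
Q\big|_{\epsilon=1}=\int\big[u_0^2|x_1'|^2+v_0^2|x_2'|^2+f^2|u_0v_0|\,|x_1-x_2|^2\big]r\,dr\ge0 .
$$

This excludes the density sector and all $\epsilon\ge1$.

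Now let $\ell=1$ and $\epsilon\le1$, and take an eigenfunction with $\|v\|\le\|u\|$. Pair the first of Eqs. (2) with $u$, and use Eq. (S3) and $\mathrm{Re}\,u^*(u+v)\ge-|v|^2/4$. The result is

$$
\mathrm{Re}\,\Omega\le\tfrac12+\tfrac\epsilon4\le\tfrac34 . \tag{S6}
$$

For nonreal $\Omega$, the imaginary part of the same pairing gives $|\mathrm{Im}\,\Omega|\le\epsilon$. Pairing the second equation with $v$ gives $\mathrm{Re}\,\Omega\ge-1/4$.

**Counting the growing modes.** Let $\ell=1$ and $0<\epsilon<1$. Let $X$ be the Hilbert space with norm

$$
\|w\|_X^2=\int\big(|u'|^2+|v'|^2+4|v|^2/r^2+|u+v|^2\big)\,r\,dr .
$$

The form $Q$ is bounded on $X$. At large $r$ we have $1-f^2\le5/(4r^2)$ and $|u|^2\le\frac32|v|^2+3|u+v|^2$. The negative potential in $Q$ is then at most

$$
\frac{25|v|^2}{8r^2}+\frac{15|u+v|^2}{4r^2},
$$

which the positive terms dominate. So $Q$ differs from a coercive form by a compact one. It has a finite negative index $N$ and a finite-dimensional kernel $K$. The quotient $\Pi=X/K$, equipped with $Q$, is a Pontryagin space.

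We use Pontryagin's theorem [13] in the following form. *A self-adjoint operator in a Pontryagin space of negative index $N$ has an $N$-dimensional invariant subspace $E$ on which the form is nonpositive and the spectrum lies in $\mathrm{Im}\,\Omega\le0$. The eigenvalues with $\mathrm{Im}\,\Omega<0$ have total algebraic multiplicity at most $N$.*

Let $\mathcal D$ consist of the pairs for which $u$ and $ve^{2i\varphi}$ lie in every Sobolev space $H^j(\mathbb R^2)$. It is dense in $X$, and $A$ is $Q$-symmetric on it. On $L^2$, the operator $A$ is self-adjoint up to a term of norm at most $\epsilon$. By elliptic regularity, $A-\Omega$ therefore maps $\mathcal D$ onto itself whenever $|\mathrm{Im}\,\Omega|>\epsilon$. Hence the closure of $A$ is self-adjoint in $\Pi$.

Suppose that $E$ contains an eigenvector with real $\Omega$. It is represented by some $w\in X\setminus K$ with $Q(w)\le0$ and $Aw=\Omega w+w_K$, where $w_K\in K$. There are two cases.

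*Case $\Omega\ne0$.* Replacing $w$ by $w+w_K/\Omega$ gives a solution of Eq. (2) in $X$. The oscillating solutions do not belong to $X$, so $w$ is regular and square integrable. If $\Omega>0$, Eq. (S5) gives $\|v\|\le\|u\|$, and Eq. (S6) applies. For either sign we have $\Omega\le3/4$, contradicting the Lemma.

*Case $\Omega=0$.* Now $w_K=(u_K,v_K)\neq0$, and $\sigma_3w_K=-Lw$ is a bounded functional on $X$. Put $D=u_K-v_K$ and test with $\chi D\,(1,1)$. Here $0\le\chi\le1$ cuts off to a large annulus outside the core, with $|\chi'|\le C/r$. We obtain

$$
\int\chi|D|^2r\,dr\le C\Big[1+\Big(\int\chi|D|^2r\,dr\Big)^{1/2}\Big],
$$

uniformly in the outer radius. So $D$ is square integrable, and therefore so is $w_K$. This contradicts the Lemma at $\Omega=0$.

All $N$ eigenvalues on $E$ thus have $\mathrm{Im}\,\Omega<0$. Their eigenvectors and generalized eigenvectors lift to solutions in $X$, because $A-\Omega$ is invertible on $K$. These solutions decay exponentially, because no spatial exponent is imaginary. Conversely, all growing modes and their generalized eigenvectors lie in $\mathcal D$ and embed in $\Pi$. There are therefore exactly $N$ growing modes.

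**Number of negative directions.** The translation mode belongs to $X$ and has

$$
Q(w_0)=-4(1-\epsilon)\int f^2f'^2\,r\,dr<0 ,
$$

so $N\ge1$.

Setting $v=0$ bounds $N$ below by the number of bound states of $h_0+W/r^2$ with $W=a$. For an upper bound, use $h_2\ge3/r^2$ and

$$
3|v|^2+a|u+v|^2\ge\frac{3a}{3+a}|u|^2 .
$$

This gives the same scalar problem with $W=3a/(3+a)$.

By Sturm's theorem, each count equals the number of zeros of the regular solution of $u_{\tau\tau}+(p-W)u=0$, where $\tau=\ln r$. Its Prüfer angle obeys

$$
\theta_\tau=1+(p-W-1)\sin^2\theta .
$$

Put $\tau_\epsilon=\frac12\ln(1/\epsilon)$. Since $p-1=O(r^{-2})$ and $0\le W\le\epsilon r^2$, the angle advances by $\tau_\epsilon+O(1)$ on $[0,\tau_\epsilon]$.

The number of other zeros is bounded uniformly in $\epsilon$. For $\tau<0$ this follows from $p-W\le r^2$. For $\tau>\tau_\epsilon$ it follows from $p\le8/3$, together with $W>8/3$ beyond $\tau_\epsilon+C$. Both counts therefore equal $\tau_\epsilon/\pi+O(1)$, which proves Eq. (4) and completes part (i).

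**Nonlinear solution.** We follow the approximation scheme of Grenier [18]. The perturbation $\delta\phi$ obeys $\partial_t\delta\phi=\mathcal A\,\delta\phi+\mathcal N(\delta\phi)$ in the algebra $H^3(\mathbb R^2)$. Here $\mathcal N$ consists of quadratic and cubic terms, and $\|e^{t\mathcal A}\|\le Ce^{Bt}$ for some $B$ and all $t\ge0$.

Put $\nu=\gamma+i\omega$ and form

$$
\delta\phi_J=\sum_{1\le j+l\le J}e^{(j\nu+l\nu^*)t}\,\Phi_{jl},
$$

with the chosen growing mode as the first-order term. Each higher coefficient solves a linear equation with operator $j\nu+l\nu^*-\mathcal A$ and a known source containing finitely many angular harmonics. In each harmonic this operator is Fredholm of index zero, since two solutions are regular at the origin and two decay at infinity. It has no kernel, since $(j+l)\gamma$ exceeds the largest growth rate. All coefficients therefore exist, and the residual is $O(e^{(J+1)\gamma t})$.

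Choose $(J+1)\gamma>B$. For sufficiently negative $t_0$, Duhamel's formula from $t=-\infty$ is then a contraction for the remainder in the norm $\sup_{t\le t_0}e^{-(J+1)\gamma t}\|\cdot\|_{H^3}$. The resulting exact solution equals the vortex plus the growing mode, up to $O(e^{2\gamma t})$ in $C^1$.

To first order, its magnetization is proportional to $f\,\mathrm{Re}[(u+v)e^{i(\Omega t-\varphi)}]$. This does not vanish identically, since $u+v\equiv0$ would give $h_0$ a nonreal eigenvalue. The vortex has a single nondegenerate zero, near which $fe^{i\varphi}\simeq f'(0)z$. The implicit function theorem then gives Eq. (5).

**Separation of the zeros.** A growing mode with $u(0)=0$ is a multiple of $w_2$. Let $\Sigma$ be the set of pairs $(\epsilon,\Omega)$ with $\epsilon>0$ and $\mathrm{Im}\,\Omega<0$ for which $w_2$ decays at infinity. It is empty for $\epsilon\ge1$, and the frequency bounds above confine $\Omega$ to a bounded region with $\mathrm{Re}\,\Omega\le3/4$.

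Near the real axis, a point of $\Sigma$ would have $\mathcal W(w_2,w_\infty)=0$. By Eq. (S4) and continuity, $\Sigma$ stays away from that axis. It is thus compact over compact intervals of $\epsilon>0$, and by part (i) it has finitely many points at each $\epsilon$.

Locally, $\Sigma$ is the common zero set of two analytic functions, namely the Wronskians of $w_2$ with a basis of decaying solutions. By Weierstrass preparation and elimination of $\Omega$, its projection onto the $\epsilon$ axis is locally the zero set of an analytic function. The projection omits $\epsilon\ge1$, so it is discrete in $(0,\infty)$. This completes part (ii).

**Growth rates.** For $\epsilon\ll\lambda_j$, the second of Eqs. (2) gives $v\simeq-\epsilon(h_2-\Omega)^{-1}f^2u_j$. Inserting this into the first equation and projecting onto $u_j$ gives, to second order,

$$
\mathrm{Im}\,\Omega\simeq\epsilon^2\,\mathrm{Im}\big\langle f^2u_j,\,(h_2-\lambda_j+i0)^{-1}f^2u_j\big\rangle .
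$$

With our normalization, $\delta(h_2-\lambda_j)=\frac12|\chi_j\rangle\langle\chi_j|$, and Eq. (7) follows.

Suppose that the integral in Eq. (7) vanished. The exponentially decaying solution of $(h_2-\lambda_j)\tilde v=-f^2u_j$ would then be regular at the origin. Repeat the derivation of Eq. (6) with $\alpha=u_j/f$, $\beta=\tilde v/f$, and $G=r^2f^2\alpha$. It gives Eq. (6) with $a=0$ and $\Omega=\lambda_j$, where $\lambda_j\le1/2$ by Eq. (S3). The positivity argument of the Lemma then forbids regularity, so the integral is nonzero.
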